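\documentclass[a4paper,11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{When does a rigid graph have more realisations on the sphere?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_d(G)$ and $c_d^*(G)$ be the generic numbers of complex realisations of a $d$-rigid graph $G$ in Euclidean space and on the sphere. Dewar and Grasegger proved that $c_d(G)\le c_d^*(G)$. We show that in every dimension $d\ge2$ the inequality can be strict, by a factor exponential in the number of vertices. We also show that it is strict for almost all minimally 2-rigid graphs of minimum degree three. This proves one conjecture of Dewar and Grasegger and the two-dimensional case of another. For minimally 2-rigid graphs we express $c_2^*-c_2$ as a sum of non-negative combinatorial terms, characterise equality, and prove that deciding equality is coNP-complete.
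\end{abstract}

\section{Introduction}

A graph is \emph{$d$-rigid} if the edge lengths of a generic placement of its vertices in $d$-space determine that placement up to finitely many congruence classes. It is \emph{minimally $d$-rigid} if it has no edge to spare. Over the complex numbers, the number of classes depends only on the graph. This is the \emph{$d$-realisation number} $c_d(G)$. Placing the vertices on the complex $d$-sphere gives the \emph{spherical $d$-realisation number} $c^*_d(G)$. As in \cite{JO,DG}, mirror images count as congruent, so our numbers are half of those in \cite{CGG,GGS}.

For minimally 2-rigid graphs, both numbers can be computed recursively \cite{CGG,GGS}. They need not agree: the 3-prism has $c_2=12$ and $c_2^*=16$. Dewar and Grasegger \cite{DG} proved that
\begin{equation}\label{eq:DG}
c_d(G)\le c_d^*(G)
\end{equation}
always holds, with equality if $d=1$ or $G$ is a cone. They found no graph with strict inequality for $d\geq 3$. They conjectured that the largest ratio $c_d^*/c_d$ nevertheless grows exponentially for every $d\ge2$, and that equality is rare among minimally $d$-rigid graphs of minimum degree $2d-1$ \cite[Section 7]{DG}. Later work extended the computations \cite{Gra,DGSTW} and studied both numbers for Erd\H{o}s--R\'enyi random graphs \cite{DNS}. We know of no earlier proof of either conjecture, apart from the case $d=2$ of the first, which is in \cite{DG}.

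\subsection{Our contributions}

We first prove the former conjecture in all dimensions.

\begin{theorem}\label{t:all}
For every $d\ge2$ there is a constant $\beta_d>1$ such that, for all large $n$, some minimally $d$-rigid graph $G$ with $n$ vertices satisfies $c_d^*(G)\ge\beta_d^{\,n}\,c_d(G)$.
\end{theorem}

Next we prove the latter conjecture for $d=2$.

\begin{theorem}\label{t:almost}
Among the minimally 2-rigid graphs with $n$ vertices and minimum degree 3, the proportion with $c_2(G)<c_2^*(G)$ tends to $1$ as $n\to\infty$. This holds both for labelled graphs and up to isomorphism.
\end{theorem}

In the plane we can also replace \eqref{eq:DG} by an identity. A \emph{tree for $G=(V,E)$} is a trivalent tree $T$ with leaves labelled $x_v,y_v$ ($v\in V$) such that, for each $uv\in E$, the path from $x_u$ to $x_v$ is disjoint from the path from $y_u$ to $y_v$. Let $A_T$ be the $0/1$ matrix whose $(uv,j)$ entry is $1$ when the internal edge $j$ of $T$ separates these two paths. It is square if $|E|=2|V|-3$. We call $T$ \emph{Euclidean} if one of its edges separates all the $x_v$ from all the $y_v$. We call $w\in\mathbb Q^E$ \emph{generic} if it lies in no proper subspace spanned by $0/1$ vectors.

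\begin{theorem}\label{t:formula}
Let $G$ be minimally 2-rigid with at least three vertices, and let $w$ be generic. Then
\[
c_2^*(G)=c_2(G)+\frac12\sum_T|\det A_T|,
\]
summed over the non-Euclidean trees $T$ for $G$ such that $A_T$ is invertible and $A_T^{-1}(\one+\delta w)>0$ for all small $\delta>0$. In particular, $c_2(G)<c_2^*(G)$ if and only if some non-Euclidean tree $T$ for $G$ has $A_T$ invertible and $A_T^{-1}\one\ge0$.
\end{theorem}

One might hope for a criterion as easy to test as Laman's. Unless $\mathrm P=\mathrm{NP}$, there is none.

\begin{theorem}\label{t:hard}
Deciding whether a minimally 2-rigid graph $G$ satisfies $c_2(G)=c_2^*(G)$ is coNP-complete.
\end{theorem}

Our approach is to shrink all spherical edge lengths to zero. Then $c_d(G)$ of the spherical realisations shrink as well, and become the Euclidean ones after rescaling; this is the mechanism behind \eqref{eq:DG}. We look for realisations that do not shrink. For Theorem~\ref{t:all} we let rigid pieces of the graph collapse onto isotropic subspaces, using two pieces when $d$ is even and four when $d$ is odd. In the plane we send a single cycle far from the rest of the graph.

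We do not settle the second conjecture for $d\ge3$. Theorems~\ref{t:almost}--\ref{t:hard} concern $d=2$ only.

\subsection{Structure of paper}

Section~\ref{s:prelim} contains the background and our test for strict inequality. We prove Theorem~\ref{t:all} in Section~\ref{s:all} and Theorem~\ref{t:formula} in Section~\ref{s:trees}. Section~\ref{s:cycle} shows how a cycle produces an additional spherical realisation. We apply this in Sections~\ref{s:almost} and~\ref{s:hard} to prove Theorems~\ref{t:almost} and~\ref{t:hard}. The random graph estimates are in Appendix~\ref{s:random}.

\section{Preliminary results}\label{s:prelim}

\subsection{Shrinking the edge lengths}

We use the bilinear form $a\cdot b=\sum a_ib_i$, and put $\|a\|^2=a\cdot a$ and $\mathbb S^d=\{z\in\C^{d+1}:\|z\|^2=1\}$. Orthogonal groups are complex. The two rigidity maps of $G=(V,E)$ are
\[
f_{G,d}(q)=\big(\tfrac12\|q_u-q_v\|^2\big)_{uv\in E},\qquad s_{G,d}(p)=(1-p_u\cdot p_v)_{uv\in E},
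\]
for $q\in(\C^d)^V$ and $p\in(\mathbb S^d)^V$.

We need the following facts from \cite[Sections 3 and 4]{DG}. Suppose that $|V|\ge d+1$ and $|E|=d|V|-\binom{d+1}2$. Then $G$ is minimally $d$-rigid if and only if $f_{G,d}$ is dominant, and if and only if $s_{G,d}$ is dominant. In that case their general fibres consist of $c_d(G)$ and $c_d^*(G)$ congruence classes respectively, and the derivative is surjective along these fibres. Two affinely spanning realisations in $\C^d$ are congruent exactly when all their pairwise squared distances agree.

Write $\C^{d+1}=\C e_0\oplus\C^d$. For small $t$ put $\iota_t(a)=\sqrt{1-t^2\|a\|^2}\,e_0+ta\in\mathbb S^d$. The function
\begin{equation}\label{eq:iota}
t^{-2}\big(1-\iota_t(a)\cdot\iota_t(b)\big)
\end{equation}
is holomorphic at $t=0$, where it equals $\frac12\|a-b\|^2$.

\begin{lemma}\label{l:test}
Let $|V|\ge d+1$ and $|E|=d|V|-\binom{d+1}2$. Suppose that for each $\lambda$ in a non-empty open subset of $\C^E$, and all small $\eps\ne0$, there is a realisation $p^\eps$ with $s_{G,d}(p^\eps)=\eps\lambda$ and with $\max_{u,v\in V}|1-p^\eps_u\cdot p^\eps_v|$ bounded away from zero as $\eps\to0$. Then $G$ is minimally $d$-rigid and $c_d(G)<c_d^*(G)$.
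\end{lemma}

\begin{proof}
A polynomial vanishing on the image of $s_{G,d}$ vanishes at each such $\lambda$. Hence $s_{G,d}$ is dominant and $G$ is minimally $d$-rigid.

Choose $\lambda$ general, so that the fibre over $\eps\lambda$ has $c_d^*(G)$ classes for all small $\eps\neq0$. Let $q^j$ represent the $c_d(G)$ classes in $f_{G,d}^{-1}(\lambda)$. The derivative of $f_{G,d}$ is surjective at $q^j$, so $q^j$ is affinely spanning. By \eqref{eq:iota} and the implicit function theorem, there are $q^j(t)\to q^j$ with $s_{G,d}(\iota_t\circ q^j(t))=t^2\lambda$. For these spherical realisations, the vectors $(t^{-2}(1-p_u\cdot p_v))_{u,v\in V}$ have distinct finite limits. For small $\eps=t^2$ they are therefore congruent neither to each other nor to $p^\eps$.
\end{proof}

\subsection{Coordinates in dimension two}

After a linear change of coordinates, $f_{G,2}$ has entries $(x_u-x_v)(y_u-y_v)$. On the sphere we use the stereographic coordinates $p=(x+y,\,i(y-x),\,1-xy)/(1+xy)$, in which
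\begin{equation}\label{eq:stereo}
\frac{1-p_u\cdot p_v}{2}=\frac{(x_u-x_v)(y_u-y_v)}{(1+x_uy_u)(1+x_vy_v)}.
\end{equation}
We also need a theorem on coordinatewise products.

\begin{theorem}[Bernstein {\cite[Section 3]{Ber}}]\label{t:ber}
Let $L,L'\subset\C^E$ be linear subspaces, neither contained in a coordinate hyperplane. Let $r(F)$ and $r'(F)$ be the dimensions of their projections to $\C^F$. The coordinatewise product $L\times L'\to\C^E$ is dominant if and only if $|F|\le r(F)+r'(F)-1$ for all non-empty $F\subseteq E$.
\end{theorem}

\section{Strict inequality in every dimension}\label{s:all}

Fix $d\ge2$, and put $k=\lfloor d/2\rfloor$ and $D=\binom{d+1}2$. Let $m=2$ if $d$ is even and $m=4$ if $d$ is odd.

\subsection{Collapsing bodies onto isotropic subspaces}

Write $\C^d=U\oplus Z\oplus U'$, where $U,U'$ are totally isotropic of dimension $k$ and $Z=(U\oplus U')^\perp$. Let $\pi,\pi_0,\pi'$ be the three projections. For $h\in O(d+1)$ and $r\in O(d)$ define
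\[
\phi_{h,r,t}(a)=h\Big(\sqrt{1-t^2\|a\|^2}\,e_0+(\pi+t\pi_0+t^2\pi')\,ra\Big).
\]
For $t\ne0$ this is $\iota_t$ followed by an orthogonal map, because $t^{-1}\pi+\pi_0+t\pi'\in O(d)$.

The maps $\phi_{h,r,0}$ form an orbit $\mathcal V$ of $O(d+1)\times O(d)$. By Witt's theorem, $\mathcal V$ consists of all affine maps $a\mapsto z+La$ where $z\in\mathbb S^d$ and $L:\C^d\to z^\perp$ has rank $k$, with $\operatorname{im}L$ and $(\ker L)^\perp$ totally isotropic. The totally isotropic $k$-spaces in $\C^d$ form a variety of dimension $k(d-k)-\binom{k+1}2$. So $\mathcal V$ is smooth, of pure dimension
\[
d+2k(d-k)-k(k+1)+k^2=D.
\]
For $\phi=(\phi_1,\dots,\phi_m)\in\mathcal V^m$ and $i\ne j$, let $B_{ij}(a,b)=\phi_i(a)\cdot\phi_j(b)-1$. The \emph{rank} of this bi-affine polynomial is that of the associated bilinear form on $\C^{d+1}$.

\begin{lemma}\label{l:bodies}
There is a non-empty Zariski open set $\mathcal U\subset\mathcal V^m$ on which every $B_{ij}$ has rank $k+1$, with the following property. If $\phi,\phi'\in\mathcal U$ and each $B'_{ij}$ is a multiple of $B_{ij}$, then $\phi'=h\phi$ for some $h\in O(d+1)$.
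\end{lemma}

\begin{proof}
Give $\C^{d+1}\oplus\C$ the form $\langle(z,s),(z',s')\rangle=z\cdot z'-ss'$, and let $\ell(z,s)=s$. For $\phi_i(a)=z_i+L_ia$ put $F_i(a,s)=(sz_i+L_ia,s)$. Then $B_{ij}(a,b)=\langle F_i(a,1),F_j(b,1)\rangle$. The image $W_i$ of $F_i$ is a maximal totally isotropic subspace, of dimension $k+1$. Every such subspace not contained in $\ker\ell$ arises in this way.

We require $W_i\cap W_j^\perp=0$ for $i\ne j$, which gives the stated rank. For even $d$ this says that $W_1\oplus W_2=\C^{d+2}$, which is possible. For odd $d$ we further require that:
\begin{enumerate}
\item[(a)] $W_1+W_2+W_3=\C^{d+2}$, and the four spaces $W_i\cap\ker\ell$ span $\ker\ell$;
\item[(b)] there are $w_i\in W_i$ with $w_1+w_2+w_3=0$ such that $w_1,w_2$ induce linearly independent functionals on $W_4$.
\end{enumerate}
In odd dimension, the maximal totally isotropic subspaces form an irreducible variety, and a general one pairs perfectly with any given one. Condition (a) holds in general, since isotropic vectors span $\C^{d+2}$, and a hyperbolic basis of $\ker\ell\cong\C^{2k+2}$ can be covered by four totally isotropic $k$-spaces. As $3(k+1)>d+2$, there is a non-trivial relation $w_1+w_2+w_3=0$. The $W_i$ meet pairwise trivially, so $w_1,w_2$ are independent. They span a totally isotropic plane, since $w_1+w_2$ is isotropic. Thus (b) holds for general $W_4$, and we may choose $\mathcal U$ so that all the requirements hold on it.

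Now suppose that $B'_{ij}=c_{ij}B_{ij}$. Choose scalars with $c_{ij}=c_ic_j$ for distinct $i,j\le\min(m,3)$, taking $c_1=c_2$ if $m=2$. The maps $\bigoplus c_iF_i$ and $\bigoplus F_i'$, taken over these indices, are surjective and pull back $\langle\,,\rangle$ to the same form. So there is an isometry $g$ with $F_i'=c_igF_i$ for these $i$.

If $m=4$, put $\gamma_i=c_{i4}/c_i$. Then $\langle g^{-1}F_4'\xi,w\rangle=\gamma_i\langle F_4\xi,w\rangle$ for all $\xi$ and all $w\in W_i$, $i\le3$. Summing over the relation in (b) shows that $(\gamma_1-\gamma_3)w_1+(\gamma_2-\gamma_3)w_2$ is orthogonal to $W_4$. So the $\gamma_i$ have a common value $c_4$, and $F_4'=c_4gF_4$ by (a).

Since $\ell F_i'=\ell F_i$, we have $\ell g=c_i^{-1}\ell$ on $W_i$. It follows that $\ell g$ is a multiple of $\ell$: this is immediate for $m=2$, and follows from (a) for $m=4$. Hence all the $c_i$ have one value $c$. The isometry $cg$ or $-cg$ need only be checked for $c=\pm1$, which holds because $\ell$ is the pairing with a non-isotropic vector. Thus $cg$ is an isometry preserving $\ell$. It is therefore given by some $h\in O(d+1)$, and $\phi'=h\phi$.
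\end{proof}

\subsection{Proof of Theorem \ref{t:all}}

\begin{proof}
By Lemma~\ref{l:bodies}, the map $\phi\mapsto([B_{ij}])_{i<j}$ from $\mathcal U$ to a product of projective spaces has fibres of dimension at most $D$. Fix a point $\phi$ at which its derivative has rank at least $(m-1)D$.

Each $B_{ij}$ has rank at least 2, so it is irreducible. Any bi-affine polynomial vanishing on its zero set is then a constant multiple of it. Hence the evaluations at the zeros of $B_{ij}$ span the cotangent space at $[B_{ij}]$. We can therefore choose $(m-1)D$ quadruples $(i,j,a,b)$ with $B_{ij}(a,b)=0$ such that the functions
\begin{equation}\label{eq:bars}
\phi'\longmapsto\phi_i'(a)\cdot\phi_j'(b)-1
\end{equation}
have linearly independent derivatives at $\phi$.

Start with $m$ disjoint copies $H_1,\dots,H_m$ of $K_{d+1}$, placed at general points of $\C^d$. For each quadruple, add a new vertex at $a$ to $H_i$ and a new vertex at $b$ to $H_j$. Join each to $d$ vertices of its clique, and join the two new vertices by an edge, called a \emph{bar}. The resulting graph $G$ has $d|V|-D$ edges. At the chosen placement, each $f_{H_i,d}$ has surjective derivative.

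Let the placement $q$ and the pairs $(h_i,r_i)$ vary, and put $p_v=\phi_{h_i,r_i,t}(q_v)$ for $v\in H_i$. The equation $s_{G,d}(p)=t^2\lambda$ becomes
\begin{align*}
t^{-2}\big(1-\iota_t(q_u)\cdot\iota_t(q_v)\big)&=\lambda_{uv}&&\text{for edges of the $H_i$,}\\
1-p_u\cdot p_v&=t^2\lambda_{uv}&&\text{for bars.}
\end{align*}
These equations are holomorphic at $t=0$. There our chosen data solve them for a suitable $\lambda^0$. The first group does not involve the $(h_i,r_i)$, and has surjective derivative in $q$. The second group has surjective derivative in the $(h_i,r_i)$, by the choice of the functions \eqref{eq:bars}. So there is a nearby solution for every $(\lambda,t)$ near $(\lambda^0,0)$.

For clique vertices $u\in H_1$ and $v\in H_2$, the number $1-p_u\cdot p_v$ stays close to $-B_{12}(q_u,q_v)\ne0$. By Lemma~\ref{l:test}, $G$ is minimally $d$-rigid and $c_d(G)<c_d^*(G)$.

Finally we use the constructions of \cite[Section 7]{DG}. Gluing $j$ copies of $G$ along a $K_{d+1}$ preserves minimal rigidity and raises both realisation numbers to the $j$th power. Indeed, once the clique is fixed, the copies are realised independently. Adding a vertex of degree $d$ doubles both numbers. Together these give the theorem for all large $n$.
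\end{proof}

\section{Counting the difference with trees}\label{s:trees}

The description of spherical realisations by cross-ratios is due to Gallet, Grasegger and Schicho \cite{GGS}. Counting by trees is the standard tropical method; see \cite{Tyo} for cross-ratios and \cite{CGG,Cla} for the plane. We carry out both counts with the same weights, so that one becomes part of the other.

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Let $n=|V|$. Replacing $y$ by $-1/y$ turns \eqref{eq:stereo} into the cross-ratio
\[
\chi_{uv}=\frac{(x_u-x_v)(y_u-y_v)}{(x_u-y_u)(x_v-y_v)},
\]
and rotations act as M\"obius transformations. Thus $\chi:M_{0,2n}\to\C^E$ has degree $2c_2^*(G)$.

For small rational $\delta>0$, the vector $\omega=\one+\delta w$ is positive and generic. Consider the $2c_2^*(G)$ solutions of $\chi_e=\lambda_e\eps^{\omega_e}$ in Puiseux series, where the $\lambda_e$ are algebraically independent. Each solution has a limit in $\overline M_{0,2n}$ and determines a tree with positive edge lengths. The valuation of $\chi_{uv}$ is positive exactly when the paths $x_ux_v$ and $y_uy_v$ are disjoint, and it then equals the distance between them. As $\omega$ is generic, the tree must be trivalent. So it is a tree $T$ for $G$, with $A_T$ invertible and $A_T^{-1}\omega>0$.

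Conversely, take such a tree $T$. At the corresponding point of $\overline M_{0,2n}$, choose local coordinates $t_j$ that define the boundary divisors. Then $\chi_e$ is a unit times $\prod_jt_j^{(A_T)_{ej}}$. Since $A_T$ is invertible, the units can be absorbed into the $t_j$. So exactly $|\det A_T|$ solutions tend to this point, and
\begin{equation}\label{eq:sum}
2c_2^*(G)=\sum_{T:\ A_T^{-1}\omega>0}|\det A_T|.
\end{equation}

Now consider planar realisations with distinct $x_v$ and distinct $y_v$, modulo direct isometries. These form a $\C^*$-bundle over $M_{0,n+1}\times M_{0,n+1}$, where the extra marked points are at infinity. A zero-dimensional stratum of $\overline M_{0,n+1}\times\overline M_{0,n+1}$ is a pair of rooted binary trees. Joining their roots by an edge, numbered $0$, gives a Euclidean tree $T$, and every Euclidean tree arises exactly once.

Let $t_0$ be a fibre coordinate, and let $t_j$ ($j\ne0$) be boundary coordinates. Then $(x_u-x_v)(y_u-y_v)$ equals $\prod_jt_j^{(A_T)_{uv,j}}$ times a unit independent of $t_0$. The same argument therefore gives $2c_2(G)=\sum|\det A_T|$, summed over the Euclidean trees for which all entries of $A_T^{-1}\omega$, except perhaps entry $0$, are positive. But column $0$ of $A_T$ is $\one$, so entry $0$ is $1+O(\delta)>0$. Hence the Euclidean trees contribute exactly $2c_2(G)$ to \eqref{eq:sum}. This proves the formula.

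A contributing tree has $A_T^{-1}\one\ge0$, by letting $\delta\to0$. Conversely, if $A_T^{-1}\one\ge0$, then $T$ contributes for any generic $w$ with $A_T^{-1}w>0$.
\end{proof}

\section{Sending a cycle far away}\label{s:cycle}

The construction in this section is modelled on the grid realisations that Grasegger, Legersk\'y and Schicho \cite{GLS} associate with NAC-colourings.

Let $G$ have $2|V|-3$ edges, each coloured red or blue. Suppose that the red edges are those of two vertex-disjoint subgraphs, a cycle $C$ and a non-empty graph $R$. \emph{Blue components} are the components of the spanning subgraph of blue edges. Suppose that one of them, $B$, contains every blue cycle. Define
\begin{align*}
\mathcal X&=\{X\in\C^V: X\text{ is zero on }R\text{ and constant on }C\},\\
\mathcal Y&=\{Y\in\C^V: Y\text{ is zero on }B\text{ and constant on each blue component}\}.
\end{align*}

\begin{proposition}\label{p:cycle}
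Suppose in addition that:
\begin{enumerate}
\item[(i)] the map $(\xi,Y)\mapsto((\xi_u-\xi_v)(Y_u-Y_v))_{uv\in E(R)}$ on $\C^V\times\mathcal Y$ is dominant;
\item[(ii)] the map $(X,\eta)\mapsto((X_u-X_v)(\eta_u-\eta_v))_{uv\in E(B)}$ on $\mathcal X\times\C^V$ is dominant, and no blue edge has both ends in $R$ or both ends in $C$;
\item[(iii)] consecutive vertices of $C$ lie in different blue components, and $C$ meets at least three blue components.
\end{enumerate}
Then $G$ is minimally 2-rigid and $c_2(G)<c_2^*(G)$.
\end{proposition}

\begin{proof}
Substitute $x=X+\eps\xi$ and $y=Y+\eps\eta$ into \eqref{eq:stereo}, with $X\in\mathcal X$ and $Y\in\mathcal Y$, and divide by $\eps$. For each edge the result is holomorphic at $\eps=0$. With $z_v=1+X_vY_v$, its value there is
\[
\nu_{uv}=\frac{(\xi_u-\xi_v)(Y_u-Y_v)}{z_uz_v}\quad(uv\text{ red}),\qquad
\nu_{uv}=\frac{(X_u-X_v)(\eta_u-\eta_v)}{z_uz_v}\quad(uv\text{ blue}).
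\]
Note that $z=1$ on $R$ and on $B$.

We claim that $\nu$ has surjective derivative at a general point. We treat the edges in four groups, each time using variations that fix the earlier groups. The edges of $R$ are controlled by $(\xi,Y)$, by (i). The edges of $B$ are controlled by $(X,\eta)$, by (ii).

For $C=v_1\cdots v_g$, we abbreviate the index $v_i$ to $i$. Varying $\xi$ on $C$ produces the hyperplane
\[
\sum_i\dot\nu_{i,i+1}\,\frac{z_iz_{i+1}}{Y_i-Y_{i+1}}=0.
\]
The scaling $(X,\eta)\mapsto(\tau X,\eta/\tau)$ also fixes the first two groups. It gives $\dot\nu_{i,i+1}=-\nu_{i,i+1}(\psi_i+\psi_{i+1})$, where $\psi_i=X_iY_i/z_i$. The left-hand side above then becomes $-\sum_i\xi_i(\psi_{i+1}-\psi_{i-1})$. This is non-zero, since $Y_{i-1}\ne Y_{i+1}$ for some $i$ by (iii). So the edges of $C$ are controlled.

The remaining blue edges form a forest disjoint from $B$, and are controlled by the values of $\eta$ outside $B$. This proves the claim.

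The implicit function theorem now solves $s_{G,2}(p)=\eps\lambda$ for all $\lambda$ in an open set and all small $\eps$. Choose $u\in C$ and $v\in R$ in different blue components. Then $1-p_u\cdot p_v$ stays close to $2X_u(Y_u-Y_v)/z_u\ne0$, and Lemma~\ref{l:test} applies.
\end{proof}

\section{Proof of Theorem \ref{t:almost}}\label{s:almost}

Let $\mathcal G_n$ be the set of simple graphs on $V=\{1,\dots,n\}$ with $2n-3$ edges and minimum degree at least 3 (and hence exactly 3). We write $e(U)$ for the number of edges inside $U$, and $e(U,U')$ for the number between $U$ and $U'$. We write w.h.p.\ for ``with probability tending to 1''.

Density estimates like (a) below occur in work on orientability and rigidity of random cores \cite{FR,KMT}. Gruda and Peled \cite{GP} recently studied the rigidity of this random model in every dimension. We prove the precise statements we need in Appendix~\ref{s:random}.

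\begin{lemma}\label{l:random}
Let $G$ be uniformly random in $\mathcal G_n$, and let $K$ be a constant.
\begin{enumerate}
\item[(a)] There is a constant $L$ for which the following holds w.h.p. If $\big|e(U)-2|U|\big|\le K$ and $G[U]$ has at most $K$ vertices of degree less than 3, then $|U|\le L$ or $|V\setminus U|\le L\log n$.
\item[(b)] W.h.p.\ $e(S)\le|S|+\sum_{v\in S\setminus S_0}(\deg v-3)$ whenever $S_0\subseteq S$, $|S_0|\le K$ and $|S|\le K\log n$. In particular, $e(S)\le|S|$ whenever $|S|\le K$.
\item[(c)] For each $\delta>0$ there is a $g\geq 3$ such that, for large $n$, with probability at least $1-\delta$ the graph $G$ has a $g$-cycle whose vertices all have degree at most 4.
\item[(d)] The expected order of $\operatorname{Aut}G$ tends to 1.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
Fix $\delta>0$, and take a $g$-cycle $C$ as in (c). Assume that (a) holds with $K=2g+2$, and that (b) holds with a constant much larger than $L+g$. We show that Proposition~\ref{p:cycle} applies.

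\textbf{(Step 1: $e(U)\le2|U|-3$ whenever $|U|\ge2$.)}
Let $U$ be a minimal counterexample. Then $G[U]$ has minimum degree at least 3. Also $e(U)<2|U|$, since otherwise deleting a vertex of minimum degree would leave a counterexample. By (b) we have $|U|>L$, so by (a) the set $S=V\setminus U$ has size at most $L\log n$. The number of edges meeting $S$ is $\sum_S\deg v-e(S)\le2|S|-1$. Hence $e(S)\ge|S|+1+\sum_S(\deg v-3)$, contradicting (b).

\textbf{(Step 2: the colouring.)}
Let $N=V\setminus V(C)$, and let $W_i$ be the set of neighbours in $N$ of the $i$th vertex of $C$. By (b), the cycle $C$ is induced, the $W_i$ are disjoint, and no $W_i$ spans an edge. Each $W_i$ has one or two elements. Put $R=G[N]$ and $W=\bigcup W_i$. Colour $C$ and $R$ red, and the edges between them blue. The blue components are stars, and we let $B$ be any one of them. Conditions (ii) and (iii) clearly hold.

\textbf{(Step 3: condition (i).)}
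Let $r$ be the graphic rank function of $R$. Let $r'$ be the graphic rank after each $W_i$ is identified to a point, so that $r-r'\le g$. If (i) fails, then Theorem~\ref{t:ber} gives a minimal non-empty $F\subseteq E(R)$ with $|F|\ge r(F)+r'(F)$.

By minimality, every vertex of $F$ has degree at least 2 in $F$, and every vertex outside $W$ has degree at least 3. Every component of $F$ meets $W$, since otherwise it could be deleted by Step 1. If the components are $(U_j,F_j)$, then
\[
\sum_j\big(2|U_j|-2-|F_j|\big)=2r(F)-|F|\le g,
\]
and each term is positive by Step 1. So (a) applies to each $U_j$. As $F_j$ contains a cycle and is joined to $C$, the set $U_j\cup V(C)$ spans more edges than it has vertices. By (b), $|U_j|>L$. Thus each $U_j$ contains all but $L\log n$ vertices, and $F$ has a single component $U$.

Put $S=N\setminus U$. Let $\ell$ be the number of $W_i$ that are disjoint from $U$, so that $\ell\le e(S,C)$. We have
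\[
r(F)=|U|-1,\qquad r'(F)=|U|-1-\big(e(U,C)-g+\ell\big).
\]
It follows that $U\cup V(C)$ spans at least $2(|U|+g)-2-\ell$ edges. Therefore at most $2|S|-1+e(S,C)$ edges meet $S$. This rearranges to
\[
e(S\cup V(C))\ge|S|+g+1+\sum_{v\in S}(\deg v-3),
\]
which contradicts (b) with $S_0=V(C)$. So (i) holds.

Since $\delta$ was arbitrary, all but $o(|\mathcal G_n|)$ members of $\mathcal G_n$ are minimally 2-rigid with $c_2<c_2^*$. This proves the labelled statement. An isomorphism-closed family in $\mathcal G_n$ has $\sum_G|\operatorname{Aut}G|/n!$ isomorphism classes, so the unlabelled statement follows from (d).
\end{proof}

\section{How hard is it to decide equality?}\label{s:hard}

By Theorem~\ref{t:formula}, strict inequality has a certificate that can be checked in polynomial time. To prove Theorem~\ref{t:hard}, it remains to show that strict inequality is NP-hard.

\subsection{The construction}

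Let $Q$ be a simple vertex-coloured graph in which every edge has an end of degree 2 whose colour occurs nowhere else. A cycle is \emph{rainbow} if its vertices have distinct colours.

Deciding whether such a $Q$ has a rainbow cycle is NP-hard, by the forbidden pairs argument of \cite{GMO}. Given a 3SAT instance with at least two clauses, arrange one junction vertex per clause in a ring. Join each junction to the next by three paths, one for each literal of its clause. Whenever two literal occurrences are complementary or lie in the same clause, insert a vertex into each of their paths and give these two vertices one new colour. Subdivide every edge, and give all other vertices colours of their own. A rainbow cycle must go round the ring, and it exists exactly when the instance is satisfiable.

We build a graph $G_Q$ from a hub vertex $o$, \emph{bodies} and \emph{connectors}. A body is a path whose vertices, called \emph{points}, are all joined to $o$. A connector is a vertex joined to one point in each of three different bodies. Let $Q$ have $m$ colours.
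\begin{itemize}
\item Each colour gives a body, whose points include the vertices of $Q$ of that colour.
\item Each edge $e=ab$ of $Q$ gives a body $Z_e$, and a connector $s_e$ joined to $a$, to $b$ and to $Z_e$.
\item List the bodies so far as $P_1,\dots,P_J$. Add a \emph{root} body and $m$ \emph{chains}. Each chain has new bodies $T_1,\dots,T_{J-1}$, with $T_0=T_J$ denoting the root. For $1\le j\le J$ it has a connector $t_j$ joined to $T_{j-1}$, $P_j$ and $T_j$.
\end{itemize}
Every connector edge other than $s_ea$ and $s_eb$ ends at a new point of its own. If there are $f$ connectors then there are $f+1$ bodies, so $G_Q$ has $2|V|-3$ edges.

\begin{lemma}\label{l:yes}
The graph $G_Q$ is minimally 2-rigid. If $Q$ has a rainbow cycle, then $c_2(G_Q)<c_2^*(G_Q)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a rainbow cycle, or let it be empty. Call a body \emph{high} if it contains a vertex of $\Gamma$, and \emph{low} otherwise. Call a connector \emph{free} unless it is $s_e$ with $e\in\Gamma$.

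We can choose two low bodies at each free connector so that the chosen pairs form a spanning tree on the low bodies. Indeed, an edge $e\notin\Gamma$ has an end of degree 2 with a unique colour. That end is not on $\Gamma$, so its body is low, and we pair it with $Z_e$. This gives a forest with $m$ components on the low bodies among the $P_j$. Assign one chain to each component, and pick $P_j$ in that component. Use $\{T_{j-1},P_j\}$ at $t_j$, and $\{T_{i-1},T_i\}$ at the other connectors $t_i$ of the chain.

Let $C$ be $\Gamma$ subdivided by its connectors. Let $R$ consist of the low bodies, their edges to $o$, and their edges to free connectors. Colour $C$ and $R$ red, and all other edges blue. Let $B$ be the blue component of $o$. Then $B$ consists of $o$, the high bodies, and some free connectors attached by pendant edges. Every other blue component has at most one edge.

We verify condition (i) of Proposition~\ref{p:cycle}. On $R$, the only restriction on $Y$ is that it vanishes at $o$ and at the free connectors with a high neighbour. Put $o$ at the origin and the points in general position. Each body forms a minimally rigid fan with $o$, so the edges of the fans are independent. They are preserved by the infinitesimal rotations $(\dot\xi,\dot Y)=\omega_i(\xi,-Y)$ of the individual bodies. Such a rotation changes the value of an edge $sa$, from a connector $s$ to a point $a$, at the rate $\omega_i(\xi_sY_a-\xi_aY_s)$.

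Each free connector has one more edge in $R$ than it has free coordinates. Eliminating these coordinates leaves one linear form in the $\omega_i$. If the connector has three low neighbours, place it generally on the line through $o$ and its neighbour outside the chosen pair. Otherwise place it generally on the line $Y=0$. In both cases its form involves exactly the two chosen bodies. As the pairs form a tree, the forms are independent, and (i) follows. For empty $\Gamma$, this shows that $G_Q$ is minimally 2-rigid.

Now let $\Gamma$ be a rainbow cycle. Each high body has exactly one point on $C$. Prescribing a non-zero value of $X$ at that point does not restrict the edge lengths of its fan, since we may rotate the fan. The pendant edges of $B$ are controlled by $\eta$. This gives (ii). Condition (iii) holds because the vertices of $\Gamma$ lie in $B$, while the connectors on $C$ lie in distinct other blue components. So Proposition~\ref{p:cycle} applies.
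\end{proof}

\subsection{Proof of Theorem \ref{t:hard}}

\begin{proof}
By Lemma~\ref{l:yes}, it suffices to show that $c_2(G_Q)<c_2^*(G_Q)$ forces a rainbow cycle. Take algebraically independent $\lambda_{uv}$. After replacing $x$ by $\eps x$ in \eqref{eq:stereo}, the equation $s_{G_Q,2}(p)=2\eps\lambda$ reads
\begin{equation}\label{eq:scaled}
(x_u-x_v)(y_u-y_v)=\lambda_{uv}(1+\eps x_uy_u)(1+\eps x_vy_v)\qquad(uv\in E).
\end{equation}
Choose a base point in each body. We remove rotations by setting $x_o=y_o=0$, and $x=1$ at the base point of the root. The spherical realisations give $2c_2^*$ solutions in Puiseux series, with all other coordinates non-zero. At $\eps=0$ there are $2c_2$ solutions, all simple, and each lifts uniquely. So some solution has an unbounded coordinate. We fix such a solution.

Let $\theta_i$ be the $x$-coordinate of the base point of body $i$. For a point $a$ of that body, write $x_a=\theta_i\alpha_a$ and $y_a=\beta_a/\theta_i$. The equations of the fan show that the products $x_ay_a$, and the ratios $x_a/x_{a'}$ for consecutive points, have valuation zero. Thus the $\alpha_a,\beta_a$ have non-zero limits $\bar\alpha_a,\bar\beta_a$, which realise the fans in the plane. Apart from the normalisation $\bar\alpha_a=1$ at base points, these limits are algebraically independent. They generate a field $\mathbb K$ that is algebraic over the field generated by the edge lengths of the fans.

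There remain $3f$ unknowns: the $\theta_i$ for bodies other than the root, and the $x_s,y_s$ for connectors. Denote their leading coefficients by bars. Their vector of valuations is non-zero, so the Laurent monomials in them of valuation zero form a lattice of rank $3f-1$. Let $\mathbb K'$ be generated over $\mathbb K$ by the leading coefficients of these monomials.

For each of the $3f$ connector edges $sa$, with $a$ in body $i$, put $\sigma=x_s/x_a$ and $\tau=y_s/y_a$. Then \eqref{eq:scaled} becomes
\[
\alpha_a\beta_a(\sigma-1)(\tau-1)=\lambda_{sa}(1+\eps\alpha_a\beta_a)(1+\eps\alpha_a\beta_a\sigma\tau).
\]
If $\sigma$ and $\tau$ are both bounded, then letting $\eps\to0$ shows that $\lambda_{sa}\in\mathbb K'$. Otherwise we call the edge \emph{special}. If $\tau$ is unbounded, then dividing by $\tau$ shows that $\sigma\to1$, and symmetrically. So a special edge gives one of the relations
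\begin{equation}\label{eq:special}
\bar x_s/\bar\theta_i=\bar\alpha_a\qquad\text{or}\qquad\bar y_s\bar\theta_i=\bar\beta_a,
\end{equation}
where the monomial on the left has valuation zero.

Suppose there are $k$ special edges. Then $\mathbb K'$ contains $3f-k$ lengths that are algebraically independent over $\mathbb K$. If the $k$ monomials in \eqref{eq:special} were multiplicatively independent, then $\mathbb K'$ would have transcendence degree at most $3f-1-k$ over $\mathbb K$. Hence they are dependent.

View these monomials as the edges of a bipartite graph between the bodies and the symbols $x_s,y_s^{-1}$. Their dependence means that this graph has a cycle. Take the alternating product of the relations around the cycle. Each body on it contributes a factor $\bar\alpha_a/\bar\alpha_{a'}$, $\bar\beta_a/\bar\beta_{a'}$ or $(\bar\alpha_a\bar\beta_{a'})^{\pm1}$, and the product of these factors is $1$. By algebraic independence, each body is entered and left at the same point, using relations of the same type.

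We obtain a cycle of $G_Q$ that alternates between connectors and points of distinct bodies. Only the vertices of $Q$ are adjacent to two connectors, and those connectors are of the form $s_e$. So this is a subdivided rainbow cycle of $Q$.
\end{proof}

\appendix
\section{Random graphs of minimum degree three}\label{s:random}

We prove Lemma~\ref{l:random}. Let $m=2n-3$, and write
\[
\varphi(x)=\sum_{j\ge3}\frac{x^j}{j!}=\frac{x^3h(x)}6,\qquad h(x)=3\int_0^1(1-\tau)^2e^{\tau x}\,d\tau=1+\frac x4+\frac{x^2}{20}+\cdots.
\]
Let $\mu$ minimise the convex function $h(x)/x$ on $x>0$, and let $\gamma$ be the minimum value. A Poisson variable with parameter $\mu$, conditioned to be at least 3, has mean 4. We have
\[
2<\mu<3,\qquad 0.849<\gamma<0.86.
\]
The upper bound on $\gamma$ comes from $x=3$. For the lower bound, the first seven terms of $h(x)/x$ form a convex function whose value at $2.7$ exceeds $0.8498$ and whose slope there has modulus below $10^{-4}$.

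The enumeration formula of Pittel and Wormald \cite{PW} gives
\begin{equation}\label{eq:PW}
|\mathcal G_n|=\Theta(n^{-1/2})\,(2m-1)!!\,\varphi(\mu)^n\mu^{-2m}.
\end{equation}
By counting pairings, the number of graphs with $t$ edges in which each vertex $v$ has degree in a prescribed set $D_v$ is at most
\begin{equation}\label{eq:gf}
(2t-1)!!\,\mu^{-2t}\prod_v\sum_{j\in D_v}\frac{\mu^j}{j!}.
\end{equation}
Apply this to $G-F$, for a fixed edge set $F$, with no degree restriction at the vertices of $F$. Since $(2m-1)!!/(2m-2t-1)!!\ge(m/e)^t$, there is a constant $\kappa\geq 1$ with
\begin{equation}\label{eq:sub}
\Pr(F\subseteq E(G))\le\sqrt n\,(\kappa/n)^{|F|}.
\end{equation}

\begin{proof}[Proof of (b)]
By \eqref{eq:sub}, the expected number of $s$-sets spanning at least $s+j$ edges is at most $\sqrt n\,O(1)^s\,O(s/n)^j$. So for every constant $K$ there is a constant $K'$ such that w.h.p.
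\begin{equation}\label{eq:sparse}
e(S)\le|S|+K'\quad\text{whenever }|S|\le K\log n.
\end{equation}
A set violating (b) then has at most $K+K'$ vertices of degree greater than 3. It also contains a subdivided theta graph, dumbbell or figure of eight $H$, with $s$ vertices and $s+1$ edges, say.

There are at most $n^ss^{O(1)}$ choices for $H$ and its exceptional vertices. All but boundedly many vertices of $H$ have degree exactly 1 in $G-E(H)$. By \eqref{eq:PW} and \eqref{eq:gf}, the expected number of such subgraphs is at most
\[
O(n^{-1/2})\sum_{s\le K\log n}s^{O(1)}\Big(\frac{\mu^3}{4\varphi(\mu)}+o(1)\Big)^s.
\]
This tends to zero, since $\mu^3/(4\varphi(\mu))=3/(2h(\mu))<1$.
\end{proof}

\begin{proof}[Proof of (a)]
Put $u=|U|=\alpha n$ and $s=n-u$. We ignore factors $n^{O(1)}$, whose exponents depend only on $K$. Then $|\mathcal G_n|$ is $(4n/e)^{2n}(\gamma/6)^n$. By \eqref{eq:gf}, there are at most $(4u/e)^{2u}(\gamma/6)^u$ choices for $G[U]$.

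Suppose that $b$ edges leave $U$ and $t$ edges lie outside it, so that $b+t=2s+O(1)$. The degrees outside $U$ sum to $\Delta=b+2t\ge3s$. The number of choices for these edges is at most
\[
\frac{\Delta!}{b!\,2^t\,t!}\,u^b\,[x^\Delta]\varphi(x)^s.
\]
Define $\beta\in[0,1]$ by $\min(\Delta,4s)=(4-\beta)s$. Then $b=\beta s+O(1)$ and $t=(2-\beta)s+O(1)$.

As $h$ is log-convex, $h((1-\beta)\mu)\le h(\mu)^{1-\beta}$. Evaluating at $x=(1-\beta)\mu$ thus bounds the coefficient by a constant times $6^{-s}(\gamma/(1-\beta))^{(1-\beta)s}$, with the convention $0^0=1$. Now multiply by $\binom nu\le\alpha^{-u}(1-\alpha)^{-s}$ and use Stirling's formula. The expected number of sets $U$ with these parameters is at most $n^{O(1)}\Phi^s$, where
\[
\Phi=\frac1{\psi(\alpha)}\Big(\frac\alpha\beta\Big)^{\beta}\Big(\frac{1-\alpha}{1-\beta}\Big)^{1-\beta}\Big(\frac{2e}\gamma\Big)^{\beta}\frac{(4-\beta)^{4-\beta}}{64\,(2-\beta)^{2-\beta}},\qquad\psi(\alpha)=\alpha^{-\alpha/(1-\alpha)}.
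\]

The logarithm of the last fraction is concave in $\beta$, so it lies below its tangent at any $z\in[0,1]$. Combining this with the weighted arithmetic--geometric mean inequality gives
\[
\Phi\le\frac{\alpha P_z+(1-\alpha)Q_z}{\psi(\alpha)},\qquad P_z=\frac{2e}\gamma\cdot\frac{(4-z)^3}{64(2-z)},\qquad Q_z=\frac{(4-z)^4}{64(2-z)^2}.
\]
The function $\psi(\alpha)=e\exp\int_0^1\log(1-\tau+\tau\alpha)\,d\tau$ is a geometric mean of affine functions, so it is concave. It therefore suffices to compare it with the numerator at the ends of the following three intervals.
\[
\begin{array}{c|c|c|c|c|c}
\alpha&z&P_z\le&Q_z\le&\text{numerator at the ends}\le&\psi\text{ at the ends}\\\hline
{[0,\frac14]}&0&3.21&1&1,\ \ 1.56&1,\ \ 4^{1/3}>1.58\\
{[\frac14,\frac12]}&\frac12&2.87&1.05&1.51,\ \ 1.96&4^{1/3},\ \ 2\\
{[\frac12,1]}&1&2.71&1.27&1.99,\ \ 2.71&2,\ \ e
\end{array}
\]
We conclude that $\Phi\le1-\eta\alpha$ for an absolute constant $\eta>0$. The expectation is thus at most $n^{O(1)}e^{-\eta us/n}$. For large $L$, this sums to $o(1)$ over the range $\min(u,s)\ge L\log n$.

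Finally, if $u\le L\log n$, then \eqref{eq:sparse} and $e(U)\ge2u-K$ bound $u$ by a constant. Increasing $L$ completes the proof.
\end{proof}

\begin{proof}[Proof of (c)]
Choose independent degrees with weights $\mu^j/j!$ for $j\ge3$, condition on their sum being $2m$, and take a uniform pairing. By the local limit theorem, the conditioning event has probability $\Theta(n^{-1/2})$. By \eqref{eq:PW}, the pairing is then simple with probability bounded away from zero. Conditioned on this, it gives a uniform member of $\mathcal G_n$.

By Hoeffding's inequality, the proportions of vertices of degrees 3 and 4 converge in probability to $p_3=1/(\gamma\mu)$ and $p_4=1/(4\gamma)$. Put $\nu=(6p_3+12p_4)/4$, and note that $\nu>1.25/\gamma>1$.

Given such degrees, let $X$ count the $g$-cycles of the pairing on vertices of degree at most 4. Then $\mathbb EX\to\nu^g/(2g)$. Also $\mathbb EX(X-1)\to(\nu^g/(2g))^2$, since overlapping pairs of cycles contribute $O(1/n)$. Chebyshev's inequality gives $\Pr(X=0)\le2g\nu^{-g}+o(1)$. Conditioning on simplicity costs only a constant factor, so a large $g$ suffices.
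\end{proof}

\begin{proof}[Proof of (d)]
We use a direct count in the spirit of \cite{MW}. Let $\sigma$ be a permutation that moves $k\ge2$ vertices, in $c\le k/2$ non-trivial cycles. There are at most $2^kn^k/c!\le(2e)^kn^kk^{-c}$ such permutations. If $\sigma$ is an automorphism, then the edges meeting the moved vertices form a union $F$ of $\sigma$-orbits, in which each moved vertex has degree at least 3.

Give a moved vertex $v$ in a cycle of length $\ell$ the weight $\omega_v=\kappa k^{1/(2\ell)}n^{-1/2}$. This is at most 1 for large $n$. Every orbit $O$ meeting the moved vertices satisfies
\[
(\kappa/n)^{|O|}\le z_O\prod_{v\text{ moved}}\omega_v^{\deg_Ov},
\]
where $z_O$ is chosen as follows.
\begin{itemize}
\item If the edges of $O$ have one fixed end, then $z_O=1/n$. There are at most $kn$ such orbits.
\item If they join opposite vertices of one cycle, then $z_O=1$. There are at most $k$ such orbits.
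\item Otherwise $|O|$ is at least the length of the cycle at either end, and $z_O=1/k$. There are at most $k^2$ such orbits.
\end{itemize}
By \eqref{eq:sub}, the probability that $\sigma$ is an automorphism is at most
\[
\sqrt n\,\prod_v\omega_v^3\prod_O(1+z_O)\le\sqrt n\,(e\kappa)^{3k}k^{3c/2}n^{-3k/2}.
\]
Summing over $\sigma$ gives
\[
\mathbb E|\operatorname{Aut}G|-1\le\sqrt n\sum_{k=2}^n O\big(k^{1/4}n^{-1/2}\big)^k=O(n^{-1/2}).\qedhere
\]
\end{proof}

\end{document}
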